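\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}

\begin{document}

\title{Fibered Covers of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reflection orbifold of a compact right-angled hyperbolic polyhedron has a fibered cover whose degree is bounded in terms of the largest number of sides of a face. In particular, the bound is independent of the volume, and one constant serves for all fullerenes.
\end{abstract}

\maketitle

\section{Introduction}
Let $P\subset \Hy^3$ be a compact right-angled polyhedron. The reflections in its faces generate the Coxeter group
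\[
W=\langle\, s\in V \mid s^2,\ (st)^2 : s,t \text{ adjacent}\,\rangle,
\]
where $V$ is the set of faces. We write $L$ for the planar graph on $V$ in which adjacent faces are joined by an edge.

\begin{defn}
A \emph{fibered cover of $P$ of degree $d$} is a manifold $\Hy^3/G$ that is a surface bundle over the circle, where $G\leq W$ is torsion-free of index $d$.
\end{defn}

Agol proved that every $P$ has a fibered cover \cite{Agol08}. This leaves the problem of how large its degree has to be, and in particular whether the degree must grow with the volume. We show in Theorem~\ref{thm:main} that it need not grow as long as the faces stay small:

\begin{thm}
For each $\Delta$ there is a number $N(\Delta)$ such that every compact right-angled hyperbolic polyhedron whose faces have at most $\Delta$ sides has a fibered cover of degree at most $N(\Delta)$.
\end{thm}

We have not been able to remove the dependence on $\Delta$; see Section~\ref{sec:large}.

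Agol's proof and its later versions \cite{FK14,Kielak20} descend a tower of abelian covers, and give no bound that is independent of $P$. Jankiewicz, Norin and Wise found a combinatorial condition, to be checked graph by graph, under which the commutator subgroup of $W$ fibers \cite{JNW21}. That subgroup has index $2^{|V|}$. We follow Agol in alternately perturbing a cohomology class and passing to a cover. The new points are that only boundedly many steps are needed, and that each step can be given bounded degree. As in \cite{JW16}, the covers are kept small by combining a few homomorphisms to small groups, each of which separates only some of the walls.

\section{Preliminaries on Walls, Normal Surfaces, and Treewidth}

\subsection{Covers and walls}\label{sec:walls}
Let $M=\Hy^3/G$, where $G\leq W$ is torsion-free, orientation preserving and of finite index $d$. We call $d$ the \emph{degree} of $M$. Then $M$ is tiled by $d$ copies of $P$, and we triangulate it by the barycentric subdivision of this tiling. Each tetrahedron has exactly one triangle that projects into $\partial P$. If this triangle projects into the face $s$, we say that the tetrahedron lies \emph{over} $s$.

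The \emph{dual graph} of $M$ has a vertex for each tetrahedron and an edge for each triangle. An edge is \emph{labelled} $s$ if its triangle projects into $s$, and is unlabelled if the triangle does not project into $\partial P$. Adjacent vertices lie over equal or adjacent faces. A path in the dual graph reads a word in $V$, and a closed path is null-homotopic in $M$ exactly when its word is trivial in $W$.

A \emph{wall} labelled $s$ is a component of the preimage of $s$ in $M$. Since $P$ is right-angled, it is a closed embedded surface. Two edges that cross the same wall are joined by a path running along that wall, whose word involves only $s$ and its neighbors.

\subsection{Taut normal surfaces}
A co-oriented surface $S\subset M$ has a class $[S]\in H^1(M;\Z)$. It is \emph{taut} if it is incompressible, it realizes the Thurston norm of $[S]\neq0$, and no nonempty union of its components has class $0$. As $M$ is hyperbolic, its components then have genus at least $2$. The \emph{weight} $w(S)$ is the number of points in which $S$ meets the $1$-skeleton. A normal surface is \emph{lw-taut} if it is taut and has least weight among the taut surfaces in its class.

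We identify a normal surface with its vector of triangle and quadrilateral coordinates. These vectors lie in the polyhedral cone of nonnegative solutions of the matching equations. We need the following result of Tollefson and Wang \cite[\S3]{TW96}.

\begin{thm}\label{thm:TW}
For each nonzero $\phi\in H^1(M;\Z)$ there is a face $C$ of this cone whose nonzero integer points are embedded normal surfaces, and can be co-oriented so that:
\begin{enumerate}
\item each surface in $C$ is lw-taut, and $[S+T]=[S]+[T]$ for $S,T\in C$;
\item some surface in $C$ has class $\phi$;
\item if some surface in $C$ has class $\psi$, then every lw-taut surface of class $\psi$ belongs to $C$, with its given co-orientation.
\end{enumerate}
\end{thm}

A face with co-orientations satisfying (1) and (3) is a \emph{complete cone}. There are finitely many complete cones, since the integer points of each face form a finitely generated monoid. Note also that positive multiples of an lw-taut surface are lw-taut.

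The next lemma is a version for normal surfaces of the invariant norm-minimizing surfaces of \cite{EL83}.

\begin{lem}\label{lem:average}
Let a finite group $E$ act simplicially on $M$. Let $\phi\neq0$ be an integral class with $g\phi=\epsilon(g)\phi$ for all $g\in E$, where $\epsilon(g)=\pm1$. Then there is an lw-taut surface $U$ of class $|E|\phi$ such that each $gU$ is normally isotopic to $U$, with its co-orientation multiplied by $\epsilon(g)$.
\end{lem}

\begin{proof}
Let $T$ be lw-taut of class $\phi$. Each $gT$, with its co-orientation multiplied by $\epsilon(g)$, is also lw-taut of class $\phi$. These surfaces lie in one complete cone, and we let $U$ be their sum. Its coordinates are $E$-invariant. The two co-orientations being compared have the same class, so the union of the components on which they differ has class $0$. This union is empty because $U$ is taut.
\end{proof}

\begin{lem}\label{lem:lift}
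The preimage of an lw-taut surface in a finite regular cover is lw-taut.
\end{lem}

\begin{proof}
Let the cover have $n$ sheets, let $\widehat S$ be the preimage of $S$, and let $T$ be lw-taut of class $[\widehat S]$. As in Lemma~\ref{lem:average}, the sum $U$ of the translates of $T$ is lw-taut and invariant. So $U$ is the preimage of a co-oriented normal surface $\overline U$ of class $n[S]$, and $\overline U$ is taut because $U$ is. Comparing $\overline U$ with the lw-taut surface $nS$ gives
\[
\chi(T)=\chi(\overline U)=\chi(\widehat S)\qquad\text{and}\qquad w(T)=w(\overline U)\geq w(\widehat S).
\]
Thus $\widehat S$ is norm-minimizing. Its components are incompressible and have negative Euler characteristic, so it is taut. By the inequality it is lw-taut.
\end{proof}

\subsection{The core graph}
We use the classical decomposition of the complement of a normal surface into a parallelity bundle and a bounded remainder; compare \cite{Lackenby09}.

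Let $S$ be a normal surface, and add to it a small sphere linking each vertex. The resulting surface cuts each tetrahedron into four corners, some \emph{product pieces} lying between parallel discs, and one or two further pieces, which we call \emph{cores}. If the tetrahedron contains no quadrilateral, there is one \emph{whole} core, and it meets each triangle of the tetrahedron in a hexagon. Otherwise there are two \emph{half} cores, and each meets two of the triangles in hexagons and the other two in rectangles.

\begin{defn}
The \emph{core graph} $\Theta(S)$ has a vertex for each core, and an edge for each hexagon or rectangle that has a core on both sides.
\end{defn}

The core graph immerses in the dual graph. Hence its vertices lie over faces, its paths read words, and its labelled edges cross walls. Its loops can be pushed off $S$, so $[S]$ vanishes on them. The core graph of the preimage of $S$ in a cover is the pullback of $\Theta(S)$.

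A normal surface $S'$ \emph{refines} $S$ if each equation of the form $q=0$ or $q=q'$ between quadrilateral coordinates that holds for $S'$ also holds for $S$.

\begin{lem}\label{lem:refine}
If $S'$ refines $S$, there is a map of graphs $\Theta(S')\to\Theta(S)$ over the dual graph with the following property:
\begin{itemize}
\item[$(*)$] the preimage of a half core is empty or is one half core, and the preimage of a whole core consists of one whole core or of at most two half cores.
\end{itemize}
\end{lem}

\begin{proof}
In a tetrahedron where $S$ has no quadrilateral, send each core of $S'$ to the core of $S$. In any other tetrahedron $S$ and $S'$ have quadrilaterals of the same type, and we send each half core to the corresponding half core. Then $(*)$ holds, and edges given by hexagons go to edges given by hexagons.

Consider a rectangle of $S'$ with a core on both sides. The quadrilaterals of the two adjoining tetrahedra meet the common triangle in arcs of the same type. Let $q,q'$ be their coordinates. Counting these arcs outwards from the hexagon, the rectangle of one core comes right after arc number $q$, and that of the other right after arc number $q'$. So $q=q'$ for $S'$, and hence for $S$. If the common value for $S$ is positive, then $\Theta(S)$ has the corresponding edge. If it is zero, both cores of $S$ are whole, and we use the edge given by the hexagon.
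\end{proof}

An lw-taut surface $S$ is \emph{generic} if all of $H^1(M;\R)$ vanishes on the loops of $\Theta(S)$.

\begin{lem}\label{lem:generic}
Every lw-taut surface $S$ is refined by a generic lw-taut surface.
\end{lem}

\begin{proof}
The classes of the surfaces in a complete cone generate a rational polyhedral cone in $H^1(M;\R)$. These finitely many closed cones contain all integral classes, so they cover $H^1(M;\R)$. Hence so do those among them that have nonempty interior. Choose a complete cone $C$ whose image has nonempty interior and contains $[S]$. Some surface in $C$ has class $n[S]$ with $n>0$. By Theorem~\ref{thm:TW}(3) we have $nS\in C$, and so $S\in C$.

Choose a surface $S'\in C$ satisfying no equation $q=0$ or $q=q'$ except those that hold on all of $C$. Then $S'$ refines every surface $T\in C$. By Lemma~\ref{lem:refine} each class $[T]$ vanishes on the loops of $\Theta(S')$, and these classes span $H^1(M;\R)$.
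\end{proof}

\subsection{A trivial core graph yields a fibration}

\begin{prop}\label{prop:criterion}
Let $S$ be lw-taut. If every loop of $\Theta(S)$ is null-homotopic in $M$, then $M$ fibers over the circle.
\end{prop}

\begin{proof}
Cut $M$ along $S$ and remove the balls bounded by the vertex-linking spheres. Let $\mathcal B$ be the union of the product pieces with a small neighborhood of what remains of the $1$-skeleton. This is an $I$-bundle over a compact surface. The closure $\mathcal C$ of its complement consists of a ball for each core, glued along a disc for each edge of $\Theta(S)$. So every loop in $\mathcal C$ is null-homotopic in $M$.

Let $X$ be a component of $M$ cut along $S$, and let $F$ be a component of $\partial X$. The manifold $X$ is irreducible and has incompressible boundary. Each boundary curve of $F\cap\mathcal C$ bounds a disc in $F$. Removing the maximal such discs leaves a surface $F^\circ$ that carries $\pi_1F$, and which is therefore a component of $F\cap \mathcal B$. Let $B$ be the component of $\mathcal B$ containing $F^\circ$. Its horizontal boundary is either $F^\circ$ or $F^\circ\sqcup F'$. In the second case $F'$ contains an essential loop, so it lies neither in a vertex-linking sphere nor in $F-F^\circ$. It thus lies in another component of $\partial X$.

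Let $\widehat X\to X$ be the cover corresponding to the image of $\pi_1B$. Both $B$ and $F$ lift to $\widehat X$. Each vertical boundary annulus of $B$ is null-homotopic, so its two boundary curves bound discs in $\partial\widehat X$. The resulting singular sphere bounds a singular ball, as $\pi_2\widehat X=0$. The sum of $B$ and these balls is a $3$-chain mod $2$. Its boundary lies in $\partial\widehat X$, and the part of the boundary in $F$ is the fundamental cycle of $F$. Hence $H_3(\widehat X,\partial\widehat X;\F_2)\neq0$, and $\widehat X$ is compact.

Since $\pi_1F^\circ$ has index at most $2$ in $\pi_1B$, it follows that $\pi_1F$ has finite index in $\pi_1X$. A compact orientable irreducible $3$-manifold with such a closed incompressible boundary component is an $I$-bundle \cite[Ch.~10]{Hempel76}. If the bundle were twisted, $F$ would bound $X$, contrary to tautness. So every component of $M$ cut along $S$ is a product, and $M$ fibers.
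\end{proof}

\subsection{Treewidth}
A \emph{tree decomposition} of a graph assigns a nonempty subtree of some tree to each vertex, so that the subtrees of adjacent vertices meet. The graph has \emph{treewidth} at most $w$ if this can be done with each node of the tree in at most $w+1$ of the subtrees. Every nonempty subgraph then has a vertex of valence at most $w$. A planar graph of radius $r$ has treewidth at most $3r+1$ \cite{RS84}.

\begin{lem}\label{lem:sparse}
Consider a finite family of connected subgraphs of a graph of treewidth at most $10$, with each vertex in at most $m$ members. Then the members can be colored with $11m$ colors so that intersecting members have different colors. Moreover, among any $n$ members at most $11mn$ pairs intersect.
\end{lem}

\begin{proof}
Assign to each member the union of the subtrees of its vertices. This is a subtree, and each node lies in at most $11m$ of these unions. So the intersection graph of the family has treewidth less than $11m$. Both claims follow by repeatedly deleting a vertex of least valence.
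\end{proof}

\section{Main Theorem}

\begin{thm}\label{thm:main}
For each $\Delta$ there is a number $N(\Delta)$ such that every compact right-angled hyperbolic polyhedron whose faces have at most $\Delta$ sides has a fibered cover of degree at most $N(\Delta)$.
\end{thm}

A \emph{fullerene} is a simple polyhedron whose faces are pentagons and hexagons.

\begin{cor}
Every fullerene has a compact right-angled realization in $\Hy^3$, and each closed manifold covering its reflection orbifold is covered by a surface bundle with at most $N(6)$ sheets.
\end{cor}

\begin{proof}
The $1$-skeleton of a fullerene is cyclically $5$-edge-connected \cite{Doslic03}, so the realization exists by Andreev's theorem \cite{Andreev70}. Intersect the fundamental group of the given manifold with the subgroup from Theorem~\ref{thm:main}.
\end{proof}

We now fix the notation for the proof. Let every face of $P$ have at most $\Delta$ sides. Give each face a \emph{type} in $\{1,\dots,\Delta+1\}$ so that adjacent faces have different types. Walls and labelled edges have the type of their label. For $0\leq c\leq\Delta+1$ let $W_c$ be generated by the faces of type at most $c$, and let $\rho_c:W\to W_c$ be the retraction that kills the other generators. For a face $a$ of type $c$, let $H_a\leq W_{c-1}$ be generated by the neighbors of $a$ of smaller type. Thus $H_a$ commutes with $a$.

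We divide $L$ into layers, as in Baker's method \cite{Baker94}. Choose a base face, and for $i\in\{0,2\}$ let $A_i$ be the set of faces whose distance from it in $L$ is congruent to $i$ mod $4$. No face of $A_0$ is adjacent to a face of $A_2$. Both sets are nonempty, since a face adjacent to all others would be central in $W$. Put $L_i=L-A_i$. Each component of $L_i$ lies in three consecutive layers. Contracting the earlier layers to a vertex and deleting the later ones places it in a planar graph of radius at most $3$. Hence $L_0$ and $L_2$ have treewidth at most $10$.

Let $\theta:W\to D_\infty=\langle x,y\mid x^2,y^2\rangle$ send $A_0$ to $x$, send $A_2$ to $y$, and kill the other generators. Let $G_*$ be the kernel of the map
\[
W\to(\Z/2)^{\Delta+1}\times(\Z/2)^2
\]
given by the types and by the abelianization of $\theta$. This map is injective on the vertex groups of $P$ and detects orientation. So $M_*=\Hy^3/G_*$ is a closed orientable manifold of degree at most $2^{\Delta+3}$. Its walls of any one type are disjoint. They are two-sided, since crossing one changes the corresponding coordinate of the map above. We co-orient them, and pull these co-orientations back to all covers.

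\begin{defn}
A \emph{pair} $(M,S)$ consists of a finite cover $M$ of $M_*$ and an lw-taut surface $S\subset M$. The pair is
\begin{itemize}
\item \emph{thin} if each component of $\Theta(S)$ lies over $L_0$ or over $L_2$;
\item \emph{$c$-trivial} if $\rho_c(w)=1$ for the word $w$ of each closed path in $\Theta(S)$;
\item \emph{$c$-separated} if $\rho_{c-1}(w)\in H_a$ whenever $w$ is the word of a path in $\Theta(S)$ whose first and last edges cross the same wall, and the label $a$ of this wall has type $c$.
\end{itemize}
\end{defn}

By Lemmas~\ref{lem:lift} and~\ref{lem:refine}, all three properties persist when we lift a pair to a regular cover or replace $S$ by an lw-taut refinement.

If $M$ has degree $d$, then at most $2\Delta d$ tetrahedra lie over each face. Hence $\Theta(S)$ has at most
\[
D=4\Delta d
\]
vertices over each face, and at most $D$ edges with each label. A quantity is \emph{bounded} if it is at most a function of $\Delta$ and $d$.

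\subsection{A symmetric surface is thin}

\begin{prop}\label{prop:thin}
There is a thin pair $(M_*,S)$.
\end{prop}

\begin{proof}
The restriction of $\theta$ to $G_*$ takes values in $\langle(xy)^2\rangle\cong\Z$ and defines a nonzero class $\phi$. The group $W/G_*$ preserves $\phi$ up to sign, and the generators in $A_0\cup A_2$ reverse it. Let $S$ be the surface given by Lemma~\ref{lem:average}.

Let $a\in A_0\cup A_2$. As $W/G_*$ is abelian, $a$ fixes the walls labelled $a$ pointwise. If $S$ met an edge of the triangulation in such a wall, then $S$ and $aS$ would meet that edge in the same points with the same co-orientations. This is impossible, since $a$ reverses the co-orientation. So $S$ misses these walls. A tetrahedron over $a$ therefore contains no quadrilateral, and its core is adjacent in $\Theta(S)$ to its mirror image across the wall.

The group $W$ acts on the pullback of $\Theta(S)$ to $\Hy^3$, because the coordinates of $S$ are invariant. Suppose that a component $K$ of this pullback has vertices over both $a\in A_0$ and $b\in A_2$. By the previous paragraph, $K$ is preserved by a conjugate $r$ of $a$ and by a conjugate $r'$ of $b$. Then $(rr')^2\in G_*$ is represented by a loop of $\Theta(S)$, so $\phi$ vanishes on it. But $\theta(r)$ and $\theta(r')$ are nonconjugate reflections in $D_\infty$, so their product has infinite order. This is a contradiction.
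\end{proof}

\subsection{A bounded cover with separated walls}
The next proof starts from the action of a right-angled Coxeter group on a convex set, which goes back to Scott \cite{Scott78} and is a case of canonical completion \cite{HW08}. We shrink this action to bounded size by a coloring.

\begin{prop}\label{prop:separate}
A thin $(c-1)$-trivial pair lifts to a $c$-separated pair in a regular cover of bounded degree.
\end{prop}

\begin{proof}
Fix $i\in\{0,2\}$ and consider the components $K$ of $\Theta(S)$ that lie over $L_i$. Choose a base vertex in each. For a vertex $v$ of $K$ let $p(v)=\rho_{c-1}(w)$, where $w$ is the word of a path from the base vertex to $v$. This is well defined by $(c-1)$-triviality.

Regard $W_{c-1}$ as the vertex set of its Davis cube complex. Let $\Omega_K$ be the convex hull of $p(K)$, that is, the intersection of the halfspaces containing $p(K)$. It is finite, and each hyperplane meeting it is crossed by the image of an edge of $K$. Let $\Omega$ be the disjoint union of the sets $\Omega_K$. For $u\in\Omega_K$ and a generator $s$ of $W_{c-1}$, put $u\cdot s=us$ if $us\in\Omega_K$, and $u\cdot s=u$ otherwise. A convex set that meets a square meets it in a face, so this defines an action of $W_{c-1}$ on $\Omega$.

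For $u\in\Omega_K$, let $\sigma(u)$ consist of the generators $s$ with $u\cdot s\neq u$, together with the faces under the vertices $v\in K$ with $p(v)=u$. This is a subset of $L_i$.

\emph{The set $\sigma(u)$ spans a connected subgraph.} For $v\in K$ define $\sigma_v$ as follows. If $p(v)=u$, then $\sigma_v$ consists of the face under $v$. Otherwise $\sigma_v$ is the set of first letters of reduced words for $u^{-1}p(v)$, and these letters pairwise commute. So each $\sigma_v$ is a nonempty clique of $L$. We have $us\in\Omega_K$ exactly when the hyperplane between $u$ and $us$ separates $u$ from some $p(v)$. Hence $\sigma(u)=\bigcup_v\sigma_v$.

Let $v,v'$ be adjacent. If $p(v)=p(v')$, then $\sigma_v$ and $\sigma_{v'}$ are equal or are two adjacent faces. Otherwise we may assume that $p(v')$ is farther from $u$ than $p(v)$, and then $\sigma_v\subset\sigma_{v'}$. This includes the case $p(v)=u$, where both sets consist of the label of the edge from $v$ to $v'$. As $K$ is connected, so is $\sigma(u)$.

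\emph{Each face $s$ lies in boundedly many of the sets $\sigma(u)$.} At most $D$ points are images of vertices over $s$. Any other $u$ with $s\in\sigma(u)$ is an endpoint of an edge of $\Omega$ labelled $s$, and there are at most $D$ choices for the hyperplane dual to this edge. Two edges dual to the same hyperplane are separated only by hyperplanes whose labels are adjacent to $s$, and at most $\Delta D$ of those meet $\Omega$. This gives the bound $D+D\,2^{\Delta D+1}$.

For a face $t$ of $L_i$, let $U_t$ be the set of $u\in\Omega$ such that $\sigma(u)$ contains $t$ or a neighbor of $t$. Apply Lemma~\ref{lem:sparse} to the $1$-neighborhoods of the sets $\sigma(u)$ in $L_i$. We obtain a map $\kappa$ from $\Omega$ to a set $Q$ of bounded size that is injective on each $U_t$.

For a generator $s$ of $W_{c-1}$, let $\eta_i(s)$ be the permutation of $Q$ that exchanges $\kappa(u)$ and $\kappa(us)$ for each edge $\{u,us\}$ of $\Omega$, and fixes everything else. It is well defined, because all these endpoints lie in $U_s$. If $s\notin L_i$ there are no such edges. Suppose that $s$ is equal or adjacent to $t\in L_i$. Then $U_t$ contains every point moved by $s$. So $\eta_i(s)$ is the identity off $\kappa(U_t)$, and
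\begin{equation}\label{eq:equivariant}
u\cdot s\in U_t\quad\text{and}\quad \kappa(u)\,\eta_i(s)=\kappa(u\cdot s)\qquad\text{for all }u\in U_t.
\end{equation}
In particular adjacent generators give commuting involutions. We thus have a homomorphism $\eta_i:W_{c-1}\to\operatorname{Sym}(Q)$, with permutations acting on the right.

Let $M'\to M$ be the cover corresponding to the common kernel of $\eta_0\rho_{c-1}$ and $\eta_2\rho_{c-1}$ in $\pi_1M$. It is regular and of bounded degree. Take a path in the lifted core graph whose first and last edges cross the same wall of $M'$, with label $a$ of type $c$. Let $w$ be its word and let $g=\rho_{c-1}(w)$. The path projects into a component $K$ over some $L_i$. Closing it up along the wall shows that $\eta_i(g)=\eta_i(h)$ for some $h\in H_a$.

Under $p$, the path becomes a path in $\Omega_K$ from a point $u$ to $ug$. Both points lie in $U_a$, since the ends of the original path lie over $a$. Following the path edge by edge, and then using \eqref{eq:equivariant}, we find
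\[
\kappa(ug)=\kappa(u)\,\eta_i(g)=\kappa(u)\,\eta_i(h)=\kappa(u\cdot h).
\]
As $\kappa$ is injective on $U_a$, we get $ug=u\cdot h\in uH_a$. Hence $g\in H_a$.
\end{proof}

\subsection{A bounded substitute for the homology cover}
Fix a type $c$. Let $\mathcal W$ be the set of walls of $M$ of type $c$. Let $Y(M)$ be the graph with an edge for each of these walls and a vertex for each component of their complement. For an edge $e$ of type $c$ in $\Theta(S)$, let $e^-$ be its endpoint on the negative side of its wall.

Suppose that $S$ is generic. Then every loop of $\Theta(S)$ crosses every wall an even number of times. Choose a base vertex in each component. For a vertex $v$ we may now define $z(v)\in\F_2^{\mathcal W}$ by counting mod $2$ the crossings of a path from the base vertex to $v$.

\begin{prop}\label{prop:abelian}
Let $(M,S)$ be thin, with $S$ generic. There is a regular cover $M'\to M$ of bounded degree such that:
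\begin{enumerate}
\item each component of the pullback of $\Theta(S)$ maps isomorphically to a component of $\Theta(S)$;
\item the map $Y(M')\to Y(M)$ is a covering;
\item if two edges of type $c$ in one component of the pullback cross the same wall of $M'$, then their images $e,f$ satisfy $z(e^-)=z(f^-)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i\in\{0,2\}$ let $\mathcal Z_i$ be the set of nonzero vectors $z(e^-)-z(f^-)$, where $e,f$ cross the same wall in $\mathcal W$ and belong to one component lying over $L_i$. We claim that a subset $\mathcal Z\subset \mathcal Z_i$ of rank $r$ has at most $22D^2r$ elements.

Choose $r$ walls such that the projection $\pi:\F_2^{\mathcal W}\to\F_2^r$ to their coordinates is injective on the span of $\mathcal Z$. From the components over $L_i$ delete the edges that cross these walls. There are at most $Dr$ of them. Call a component of what remains a \emph{fragment} if it contains an endpoint of a deleted edge. There are at most $2Dr$ fragments, and $\pi z$ is constant on each.

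An element $z(e^-)-z(f^-)$ of $\mathcal Z$ has nonzero image under $\pi$, so $e^-$ and $f^-$ lie in different fragments. These two fragments determine the image, and hence the element. Their projections to $L_i$ intersect, because $e^-$ and $f^-$ lie over the same face. The projections of fragments are connected, and each face lies in at most $D$ of them. By Lemma~\ref{lem:sparse} at most $11D\cdot2Dr$ pairs of them intersect, which proves the claim.

Horn's theorem \cite{Horn55} says that a finite set of vectors is a union of $n$ linearly independent sets if each subset of rank $r$ has at most $nr$ elements. Each independent set admits a linear functional that takes the value $1$ on all of it. So there is a linear map $\alpha:\F_2^{\mathcal W}\to\F_2^{44D^2}$ that vanishes nowhere on $\mathcal Z_0\cup\mathcal Z_2$.

Let $M'$ correspond to the kernel of $\pi_1M\to\F_2^{\mathcal W}\xrightarrow{\alpha}\F_2^{44D^2}$, where the first map counts crossings. Loops of $\Theta(S)$ lie in the kernel, which gives (1). So do loops in a wall of $\mathcal W$ and loops in the complement of these walls, which gives (2). For (3), join the lifts of $e^-$ and $f^-$ in the pullback, and return along the negative side of their wall. The return path crosses no wall of type $c$. Hence $\alpha(z(e^-)-z(f^-))=0$, and so $z(e^-)=z(f^-)$.
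\end{proof}

\subsection{Surviving loops have exponentially many crossings}

\begin{prop}\label{prop:depth}
Let $(M,S)$ be thin, $(c-1)$-trivial and $c$-separated. Then there is a thin $c$-trivial pair whose manifold is a cover of $M$ of bounded degree.
\end{prop}

\begin{proof}
Choose $m$ minimal with $2^m>2D$, where $D$ is the constant for $M$. Let $M_0=M$, and use Lemma~\ref{lem:generic} to choose a generic refinement $S_0$ of $S$. Given $(M_j,S_j)$, let $M_{j+1}$ be the cover from Proposition~\ref{prop:abelian}, and let $S_{j+1}$ be a generic refinement of the preimage of $S_j$. The pair $(M_m,S_m)$ is thin, $(c-1)$-trivial and $c$-separated. Its degree is bounded because $m$ is. We show that it is $c$-trivial.

Let $K$ be a component of $\Theta(S_m)$. By Lemma~\ref{lem:refine} and Proposition~\ref{prop:abelian}(1), the map from each component of $\Theta(S_{j+1})$ to $\Theta(S_j)$ has property $(*)$. This property is preserved by composition, so $K\to\Theta(S_0)$ is at most two-to-one on vertices. Each vertex meets at most one labelled edge. Therefore
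\begin{equation}\label{eq:few}
K\text{ has at most }2D\text{ edges with any given label.}
\end{equation}

For $0\leq j\leq m$ form a graph $Z_j$ from $K$ as follows. Collapse each edge that is not of type $c$. Then identify two edges of type $c$, respecting co-orientations, whenever their images cross the same wall of $M_j$. The natural map $Z_j\to Y(M_j)$ is injective on edges. The composition
\[
Z_{j+1}\to Y(M_{j+1})\to Y(M_j)
\]
is an immersion by Proposition~\ref{prop:abelian}(2). It factors through the quotient map $Z_{j+1}\to Z_j$, which is therefore an immersion too. By Proposition~\ref{prop:abelian}(3), the function $z$ of the pair $(M_j,S_j)$, pulled back to $K$, descends to the vertices of $Z_{j+1}$. It follows that the image of a closed path in $Z_{j+1}$ traverses each edge of $Z_j$ an even number of times.

Suppose that $Z_m$ contains an embedded cycle $C_m$. Its image in $Z_{m-1}$ is an immersed closed path, so it contains an embedded cycle $C_{m-1}$. Each edge of $C_{m-1}$ has at least two preimages in $C_m$. Repeating this, we find an edge of $Z_0$ with at least $2^m$ preimages in $Z_m$. They come from distinct edges of $K$ with the same label, contradicting \eqref{eq:few}. So $Z_m$ is a tree.

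Now let $w$ be the word of a closed path in $K$. Let $e_1,\dots,e_n$ be the successive edges of type $c$ in this path, and let $a_k$ be the label of $e_k$. Let $g_k$ be the image under $\rho_{c-1}$ of the part of $w$ before $e_k$, and put $r_k=g_ka_kg_k^{-1}$. Then
\[
\rho_c(w)=r_1\cdots r_n\,\rho_{c-1}(w)=r_1\cdots r_n.
\]
If $e_k$ and $e_l$ give the same edge of $Z_m$, then $a_k=a_l$, and $g_k^{-1}g_l\in H_{a_k}$ since the pair is $c$-separated. So the involution $r_k$ depends only on the image of $e_k$ in $Z_m$. A closed path in a tree reduces to the trivial path by deleting backtracks. Hence $r_1\cdots r_n=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Proposition~\ref{prop:thin} gives a thin pair of degree at most $2^{\Delta+3}$. It is $0$-trivial, as $W_0$ is the trivial group. Apply Proposition~\ref{prop:separate} and then Proposition~\ref{prop:depth}, for $c=1,\dots,\Delta+1$ in turn. At each application the new degree is bounded in terms of $\Delta$ and the old degree. We arrive at a $(\Delta+1)$-trivial pair $(M,S)$ whose degree is bounded in terms of $\Delta$ alone. Since $\rho_{\Delta+1}$ is the identity, every loop of $\Theta(S)$ is null-homotopic. By Proposition~\ref{prop:criterion}, the manifold $M$ fibers.
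\end{proof}

\section{Polyhedra with large faces}\label{sec:large}
The function $N$ given by the proof is computable, but it grows very quickly. The thin pair of Proposition~\ref{prop:thin} does not require small faces, since four types suffice for any $P$. The bound on the faces is used to limit how often a component of the core graph repeats a label.

Our method needs some limit of this kind. Let $a,b,c$ be pairwise nonadjacent faces and let $m=n!$. Every subgroup of $W$ of index at most $n$ contains $(ab)^m$ and $(ac)^m$. Their commutator is nontrivial, but is null-homologous in every cover of degree at most $n$. So genericity alone cannot exclude it from a core graph.

\begin{prob}
Is there a constant $N$ such that every compact right-angled hyperbolic polyhedron has a fibered cover of degree at most $N$?
\end{prob}

\end{document}
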